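\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Real solutions of Schubert problems on four random subspaces]{How many solutions of a Schubert problem\\ on four random subspaces are real?}
\author{Claude}
\date{Autonomous unpublished manuscript}

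\begin{abstract}
A Schubert problem asks for the linear spaces which meet given subspaces in prescribed dimensions. When the given subspaces are real and uniformly random, the number of real solutions is a random variable, and previous work concerns its mean. We determine its distribution for every Schubert problem defined by four subspaces, in any dimension. The solutions are indexed by sets of cross-ratios. A generalised real Schur decomposition shows that these form a Pfaffian ensemble, which leads to an explicit determinant for the generating function. For four $n$-dimensional subspaces of $\R^{2n}$, the number of real transversal lines is asymptotically normal, with mean $3\sqrt{\pi n/8}+O(1)$. All solutions are real with probability $\exp\{-(3\zeta(3)/\pi^2+\log2-1+o(1))n^2\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Schubert calculus counts the linear spaces which meet given subspaces in a prescribed way. Let $E_1,\dots,E_4$ be subspaces of $\R^N$ of dimensions $d_1,\dots,d_4$, and consider the $k$-dimensional subspaces $P\subset\C^N$ such that
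\begin{equation}\label{1.1}
\dim\big(P\cap(E_i\otimes\C)\big)\ge a_i\qquad(i=1,\dots,4).
\end{equation}
We may assume $\max(0,k+d_i-N)\le a_i\le\min(k,d_i)$. We call \eqref{1.1} a Schubert problem on four subspaces when the codimensions of the conditions add up to the dimension of the Grassmannian,
\begin{equation}\label{1.2}
\sum_{i=1}^4a_i(N-k-d_i+a_i)=k(N-k).
\end{equation}
For $k=2$ and $a_i=1$, the solutions are the projective lines meeting all four subspaces. The oldest example is that of the two lines meeting four lines in $3$-space.

The number of complex solutions is the same for all general $E_i$, but the number of real solutions is not. Sottile \cite{So} for lines, and Vakil \cite{Va} in general, proved that all solutions can be real. B\"urgisser and Lerario \cite{BL} posed the problem of what happens when the subspaces are independent and uniformly distributed, and named it probabilistic Schubert calculus. For conditions of codimension one, they expressed the mean number of real solutions through the volume of a convex body, and found the value $1.7262\ldots$ for four lines. Lerario and Mathis \cite{LM} obtained the asymptotics of such means for fixed $k$, and a one-dimensional integral for four lines. In \cite[\S8]{BBLM}, the mean for an arbitrary Schubert problem is expressed as a product in a ring of zonoids. These methods use integral geometry and give only the first moment. To our knowledge, the distribution has not been found for any problem with more than three solutions. Nor is there a limit theorem for the fluctuations, or an asymptotic formula for the probability that all solutions are real.

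Much more is known about the real eigenvalues of random matrices. There, the real Schur decomposition turns the volume element into a Vandermonde product times a product over $1\times1$ and $2\times2$ blocks \cite{Ed}, and the generating function for the number of real eigenvalues becomes a Pfaffian \cite{Si,FN}. Versions of the decomposition for several matrices extend this to pencils \cite{EKS,FM} and to products \cite{IK,FIK}. Our starting point is the work of Forrester, Ipsen and Kumar \cite{FIK} on products of truncated orthogonal matrices. In that setting the weight of a complex pair is too complicated to integrate. The authors eliminate it, because the full skew-symmetric form can be recovered from elementary matrix averages.

Our purpose is to solve the probabilistic Schubert problem for four subspaces by the same two steps. Pencils and products are representations of quivers of type $\tilde A$, while four subspaces are a representation of a quiver of type $\tilde D_4$ \cite{GP}. The Schur decomposition has a counterpart in this case, and the eigenvalues are replaced by cross-ratios.

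In Section \ref{s2} we show that any problem \eqref{1.1} with at least two solutions is controlled by the number $R$ of real lines meeting the four subspaces. We then compute the joint law of the cross-ratios of the transversal lines. Our main result, Theorem \ref{main} in Section \ref{s3}, gives the distribution of $R$ as a determinant, for all dimensions. Section \ref{s4} treats the case $N=2n$, $d_i=n$, where there are $n$ complex lines. We prove that $R$ is asymptotically normal, with
\begin{equation}\label{1.3}
\E R=m_n+O(1),\qquad \operatorname{Var}R=(2-\sqrt2)\,m_n+O(1),\qquad m_n:=3\sqrt{\pi n/8},
\end{equation}
and that
\begin{equation}\label{1.4}
\lim_{n\to\infty}\frac1{n^2}\log\PP(R=n)=1-\log2-\frac{3\zeta(3)}{\pi^2}=-0.0585\ldots.
\end{equation}
We do not study the asymptotics for unequal dimensions. For five or more subspaces the quiver is wild, and the method does not apply.

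\section{The law of the cross-ratios}\label{s2}

\subsection{Reduction to transversal lines}
The algebra in this subsection belongs to the classical theory of four subspaces \cite{GP,Ka}. The link between Schubert problems and subrepresentations is from \cite{CB}, and the case $N=8$, $k=d_i=4$, $a_i=2$ is Derksen's example in \cite{Va}. We give proofs in the form needed later.

For $d=(N;d_1,\dots,d_4)$, let $\M_d$ be the space of quadruples $A=(A_1,\dots,A_4)$ with $A_i$ of size $N\times d_i$. These are called representations. The group $G_d=GL_N\times\prod_iGL_{d_i}$ acts by $A_i\mapsto g_0A_ig_i^{-1}$, and its orbits are the isomorphism classes. We realise $E_i$ as the column span of $A_i$, where all entries are independent standard real Gaussians. Such an $A$ is almost surely general, meaning that it avoids any given proper algebraic subset.

A subrepresentation of dimension $e=(k;a_1,\dots,a_4)$ consists of subspaces $P\subset\C^N$ and $P_i\subset\C^{d_i}$, of these dimensions, with $A_iP_i\subset P$. In adapted bases,
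\begin{equation}\label{2.1}
A_i=\begin{bmatrix}A_i'&*\\0&A_i''\end{bmatrix},\qquad A'\in\M_e,\quad A''\in\M_{d-e}.
\end{equation}
For any two representations $A'\in\M_x$ and $A''\in\M_y$, define the linear map
\[
L(A',A''):(H_0,H_1,\dots,H_4)\mapsto(A_i''H_i-H_0A_i')_{i=1}^4 .
\]
Its kernel and cokernel are $\Hom(A',A'')$ and $\Ext(A',A'')$, and its index is
\[
\langle x,y\rangle=x_0y_0+\sum_{i=1}^4x_i(y_i-y_0).
\]
Condition \eqref{1.2} says that $\langle e,d-e\rangle=0$. The pairs consisting of $A$ and a subrepresentation of dimension $e$ then form an irreducible variety of dimension $\dim\M_d$, namely a vector bundle over a product of Grassmannians. So a general $A$ has finitely many such subrepresentations. For each of them the pair $(A',A'')$ is general, and the projection to $\M_d$ is unramified, which means that $L(A',A'')$ is invertible. Finiteness forces $P_i=A_i^{-1}P$, so these subrepresentations are exactly the solutions of \eqref{1.1}.

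Put $\delta=(2;1,1,1,1)$. An element $B\in\M_\delta$ consists of four vectors $b_i$ in the plane. For a pair $I=\{i<j\}$, write $[I]=[ij]=\det(b_i,b_j)$, and let $\bar I$ be the complementary pair. Set
\[
\xi(B)=\big([12][34],\,[13][42],\,[14][23]\big),\qquad \{\xi,\eta\}=\xi_1\eta_2-\xi_2\eta_1 .
\]
The vector $\xi(B)$ lies in the plane $\xi_1+\xi_2+\xi_3=0$, and its projective class is the cross-ratio of $B$. Let $S_I$ be the representation with $N=1$, with $A_i=(1)$ for $i\in I$, and with $d_i=0$ for $i\notin I$.

Call $d$ \emph{balanced} if $0\le d_i\le N$ and $\sum_id_i=2N$. In that case define
\begin{equation}\label{2.2}
n=\min_i\min(d_i,N-d_i),\qquad \nu_{\{i,j\}}=\max(N-d_i-d_j,0),\qquad T=\bigoplus_IS_{\bar I}^{\oplus\nu_I}.
\end{equation}
One checks that $T$ has dimension $t=d-n\delta$, and that $\sum_i(d_i-N/2)^2=\sum_I\nu_I^2$. The numbers $\nu_I$ do not change when a multiple of $\delta$ is subtracted from $d$.

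For balanced $d$, the determinant
\[
F_A(B)=\det[\,b_1\otimes A_1,\dots,b_4\otimes A_4\,]
\]
is $SL_2$-invariant and has degree $d_i$ in $b_i$. It is therefore a combination of monomials $\prod_I[I]^{m_I}$. Counting degrees gives $m_{\bar I}-m_I=N-d_i-d_j$, so
\begin{equation}\label{2.3}
F_A(B)=f_A(\xi(B))\prod_I[\bar I]^{\nu_I},
\end{equation}
where $f_A$ is a binary form of degree $n$. Under $G_d$, it is multiplied by $\chi(g)=(\det g_0)^2/\prod_i\det g_i$. Up to sign, $F_A$ is multiplicative for block triangular representations with balanced blocks.

A general $B\in\M_\delta$ is isomorphic to
\begin{equation}\label{2.4}
b_1=(1,0),\quad b_2=(0,1),\quad b_3=(1,1),\quad b_4=(1,x),
\end{equation}
for which $\xi(B)=(x-1,1,-x)$. A $4\times4$ determinant then shows that $f_B=\pm\{\xi(B),\cdot\,\}$. Also $f_T=\pm1$.

\begin{lemma}\label{dec}
For balanced $d$, a general $A\in\M_d$ is isomorphic over $\C$ to $B_1\oplus\dots\oplus B_n\oplus T$. Here the $B_j\in\M_\delta$ have distinct cross-ratios, which are the roots of $f_A$. There are no non-zero homomorphisms between non-isomorphic summands $B_j$, $S_I$.
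\end{lemma}

\begin{proof}
A map of planes which sends four distinct lines into four distinct lines is either zero or invertible, and in the second case it preserves the cross-ratio. A homomorphism between $B_j$ and $S_I$ is given by a linear form vanishing on two distinct lines, or by a vector lying on two distinct lines, so it is zero. A non-zero homomorphism $S_I\to S_J$ requires $I=J$.

The direct sum therefore has a stabiliser of dimension $n+\sum\nu_I^2$, and it depends on $n$ parameters. The union of these orbits has dimension $\dim G_d-\sum\nu_I^2=\dim\M_d$, so it is dense.
\end{proof}

\begin{proposition}\label{red}
Suppose that the problem \eqref{1.1} has at least two complex solutions. Then $d$ is balanced, and there are $\binom nh$ solutions, where $h=\min_i\min(a_i,k-a_i)$. Almost surely, the number of real solutions is the coefficient of $s^h$ in
\begin{equation}\label{2.5}
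(1+s)^R(1+s^2)^{(n-R)/2},
\end{equation}
where $R$ is the number of real roots of $f_A$.

Moreover, for balanced $d$ and $1\le p\le n$, the real subrepresentations of dimension $p\delta$ correspond to the conjugation-invariant sets of $p$ roots. In particular, $R$ is the number of real lines meeting the four subspaces.
\end{proposition}

\begin{proof}
Suppose that $\M_e$ has a dense orbit. Then any two solutions are isomorphic. Since $\Hom(A',A'')=0$, the second maps to zero in the quotient by the first, so they coincide. The same conclusion holds if $\M_{d-e}$ has a dense orbit. Hence neither space has one.

By Kac's theorem on the canonical decomposition \cite{Ka}, a general representation is a direct sum of representations with only scalar endomorphisms, and $\Ext$ vanishes between different summands. The map $L(X,X)$ is, up to sign, the differential of the orbit map at $X$. So if there is no dense orbit, some summand $X$ has $\Ext(X,X)\ne0$. Its dimension $x$ satisfies $\sum_i(x_i-x_0/2)^2=\langle x,x\rangle\le0$, and is thus a multiple of $\delta$. If $y$ is the dimension of the remaining summands, then $\langle\delta,y\rangle\ge0$ and $\langle y,\delta\rangle\ge0$. But $\langle\delta,y\rangle=-\langle y,\delta\rangle=\sum_iy_i-2y_0$, so both vanish. It follows that $e$ and $d-e$ are balanced.

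Apply Lemma \ref{dec} to $A'$ and $A''$, and call their last summands $T'$ and $T''$. We have $\langle\dim S_I,\dim S_{\bar I}\rangle=-1$, and $L(A',A'')$ is invertible. So if $S_I$ occurs in $T'$, then neither $S_I$ nor $S_{\bar I}$ occurs in $T''$. Hence $T=T'\oplus T''$ and $f_A=\pm f_{A'}f_{A''}$. The roots of $f_{A'}$ form a set $J$ of $h$ roots of $f_A$. There is no non-zero homomorphism from $A'$ to $T''$, or to $B_j$ with $j\notin J$. Therefore the solution equals $\bigoplus_{j\in J}B_j\oplus T'$.

Conversely, each set $J$ of size $h$ gives a solution, which is real exactly when $J$ is invariant under conjugation. This proves \eqref{2.5}. The same argument applies to $e=p\delta$, with $T'=0$.
\end{proof}

A problem with only one complex solution has one real solution. So it remains to find the law of $R$, for balanced $d$ with $n\ge2$.

\subsection{The Schur decomposition}
For real $A$, the bases in \eqref{2.1} can be chosen orthonormal, and \eqref{2.1} is then a step of a generalised real Schur decomposition. Its Jacobian is $\det L$, which is a semi-invariant in the sense of Schofield \cite{Sc}. To evaluate it, let $\Res$ be the resultant of binary forms. It is multiplicative in each argument, and we normalise it by $\Res(\{\xi,\cdot\},\{\eta,\cdot\})=\{\xi,\eta\}$ and $\Res(f,c)=c^{\deg f}$ for a constant $c$. For $A'\in\M_{p\delta}$, put
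\[
W(A')=\prod_{i<j}\big|\det[A_i',A_j']\big|^{\nu_{\{i,j\}}}.
\]

\begin{lemma}\label{jac}
Let $A'\in\M_{p\delta}$ and $A''\in\M_{d-p\delta}$, where $1\le p\le n$. Then
\[
|\det L(A',A'')|=W(A')\,|\Res(f_{A'},f_{A''})|.
\]
\end{lemma}

\begin{proof}
Write $d-p\delta=(N'';d_1'',\dots,d_4'')$. A change of basis in $A''$ multiplies both sides by $|\chi(g)|^p$. A change of basis in $A'$ multiplies both sides by $|\det g_0|^{N''}\prod_i|\det g_i|^{d_i''-N''}$. Both sides are moduli of polynomials, and both are multiplicative under direct sums.

By Lemma \ref{dec}, we may therefore take $A'=B$ as in \eqref{2.4}, with $A''$ equal to $S_{\bar I}$ or to a second such $B'$, with parameter $x'$. In the first case, eliminating the two scalars $H_i$, $i\in\bar I$, leaves the map $H_0\mapsto(H_0b_i)_{i\in I}$, whose determinant is $\pm[I]$. In the second case, seven eliminations with pivots $\pm1$ make $H_0$ scalar and all $H_i$ equal to that scalar. The last equation has coefficient $\pm(x-x')=\pm\{\xi(B),\xi(B')\}$.
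\end{proof}

Put
\[
c_d=(2\pi)^{-N^2/2}\vol O(N)\prod_i\vol O(d_i),\qquad \vol O(m)=\prod_{j=1}^m\frac{2\pi^{j/2}}{\Gamma(j/2)},
\]
so that $c_\delta=16/\pi$. We use two measures.
\begin{itemize}
\item $\omega$ is the law of $\pm\xi(B)$ for Gaussian $B\in\M_\delta$, weighted by $W(B)$. The sign is chosen so that $\xi_2>0$. We identify $\xi$ with the form $\{\xi,\cdot\}$.
\item $\omega_c$ is the law of $f_{A'}$ for Gaussian $A'\in\M_{2\delta}$, weighted by $W(A')$ and restricted to forms with non-real roots.
\end{itemize}

\begin{theorem}\label{pdf}
Let $n=r+2l$, and let $\varphi$ be an even measurable function of polynomial growth on forms of degree $n$. Then
\begin{equation}\label{2.6}
\E[\varphi(f_A);R=r]=\frac{c_d}{c_t\,c_\delta^r\,c_{2\delta}^l\,r!\,l!}\;
\E\int|f_0|^n\varphi(f_0f_1\cdots f_{r+l})\prod_{1\le i<j}|\Res(f_i,f_j)|\,d\omega^{\otimes r}d\omega_c^{\otimes l}.
\end{equation}
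Here $f_0$ is the constant form attached to a Gaussian element of $\M_t$, with $f_0=c_t=1$ if $t=0$.
\end{theorem}

\begin{proof}
The real subrepresentations of dimension $p\delta$ are the zeros of a Gaussian section of a vector bundle over $\mathrm{Gr}(2p,N)\times\prod_i\mathrm{Gr}(p,d_i)$. The value of the section at a point is the collection of lower left blocks of the $A_i$ in adapted orthonormal bases. This is a standard Gaussian vector of dimension $4p(N-2p)$, independent of the diagonal blocks. At a zero, the derivative of the section is $L(A',A'')$.

We have $\vol\mathrm{Gr}(p,m)=\vol O(m)/(\vol O(p)\vol O(m-p))$. So for any function $\psi$ invariant under orthogonal changes of basis, the Kac--Rice formula \cite{AW} gives
\[
\E\sum_{\text{real subrepresentations}}\psi(A',A'')=\frac{c_d}{c_{p\delta}\,c_{d-p\delta}}\,\E\big[\psi(A',A'')\,|\det L(A',A'')|\big],
\]
with $A'$ and $A''$ independent Gaussians on the right.

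Apply this to successive quotients: $r$ times with $p=1$, and then $l$ times with $p=2$, keeping only blocks with non-real roots. By Proposition \ref{red}, there are $r!\,l!$ such chains when $R=r$, and none otherwise. Lemma \ref{jac} gives the integrand.
\end{proof}

\section{Probability of \textit{r} real lines}\label{s3}

\subsection{The generating function as a Pfaffian}
Formula \eqref{2.6} has the structure to which Sinclair's argument \cite{Si} applies. We run that argument in the exterior algebra of $\R^n$, and write $[\,\cdot\,]$ for the coefficient of top degree. Let
\[
v(\xi)=(\xi_1^{n-1},\xi_1^{n-2}\xi_2,\dots,\xi_2^{n-1}),
\]
so that, by the Vandermonde determinant,
\begin{equation}\label{3.1}
\big[v(\xi^{(1)})\wedge\dots\wedge v(\xi^{(n)})\big]=\prod_{i<j}\{\xi^{(i)},\xi^{(j)}\}.
\end{equation}
Order the half plane $\xi_2>0$ by declaring $\xi\prec\eta$ when $\{\xi,\eta\}>0$. Write a quadratic form with non-real roots as $\pm\{\eta,\cdot\}\{\bar\eta,\cdot\}$. Define
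\[
\mu=\int v\,d\omega,\qquad
\alpha=\iint_{\xi\prec\eta}v(\xi)\wedge v(\eta)\,d\omega\,d\omega,\qquad
\beta=\frac{c_\delta^2}{c_{2\delta}}\int\frac{v(\eta)\wedge v(\bar\eta)}{\{\eta,\bar\eta\}}\,d\omega_c .
\]
We identify $2$-vectors with antisymmetric matrices. Thus
\begin{equation}\label{3.2}
\alpha_{pq}=\iint v_p(\xi)\,v_q(\eta)\sgn\{\xi,\eta\}\,d\omega(\xi)\,d\omega(\eta).
\end{equation}

Let $\epsilon\in\{0,1\}$ be the parity of $n$. Put the real roots in increasing order. By \eqref{3.1}, the product of resultants in \eqref{2.6} is then the top coefficient of the wedge product of the vectors $v(\xi)$ and the $2$-vectors $v(\eta)\wedge v(\bar\eta)/\{\eta,\bar\eta\}$. By de Bruijn's formula \cite{dB}, the ordered integral over $r$ real roots equals $\mu^\epsilon\wedge\alpha^{\lfloor r/2\rfloor}/\lfloor r/2\rfloor!$. Hence
\begin{equation}\label{3.3}
\E z^R=z^\epsilon K\big[\mu^\epsilon\wedge\exp(z^2\alpha+\beta)\big]=z^\epsilon\,\frac{\Pf(\Omega+(z^2-1)\alpha)}{\Pf\Omega},
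\qquad K=\frac{c_d\,\E|f_0|^n}{c_t\,c_\delta^n}.
\end{equation}
For even $n$ we have $\Omega=\alpha+\beta$. For odd $n$, this matrix is bordered by $\mu$, and $\alpha$ is bordered by zeros. The second equality in \eqref{3.3} uses $K\Pf\Omega=1$, which is the case $z=1$.

\subsection{Elimination of the complex weight}
We have no usable formula for $\beta$. As in \cite{FIK}, we avoid it by means of a matrix average. The skew orthogonal polynomials used there are not explicit in our setting, so we compute $\Omega^{-1}$ instead, from the mean product of two forms. For the real Ginibre ensemble this device is found in \cite{APS}. Put $\nu_i=|N-d_1-d_{i+1}|$ for $i=1,2,3$.

\begin{lemma}\label{cov}
For Gaussian $A\in\M_d$,
\[
\E f_A(\xi)f_A(\eta)=N!\prod_{i=1}^4d_i!\sum_{m_1+m_2+m_3=n}\ \prod_{i=1}^3\frac{(\xi_i\eta_i)^{m_i}}{m_i!\,(m_i+\nu_i)!}.
\]
\end{lemma}

\begin{proof}
Pair each column in $F_A(B)$ with the corresponding column in $F_A(B')$. These pairs are independent. The $c$-th pair has cross-covariance $\Sigma_c=b_ib_i'^{\,T}\otimes I_N$ when it comes from $A_i$. Expanding both determinants shows that $\E F_A(B)F_A(B')$ is the coefficient of $\prod_cs_c$ in $\det\sum_cs_c\Sigma_c$. This equals $\prod_id_i!$ times the coefficient of $\prod_iu_i^{d_i}$ in
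\[
\det\Big(\sum_iu_ib_ib_i'^{\,T}\Big)^N=\Big(\sum_{i<j}u_iu_j[ij][ij]'\Big)^N .
\]
Expand by the multinomial theorem and compare with \eqref{2.3}.
\end{proof}

Define the antisymmetric $n\times n$ matrix $D$ by
\begin{equation}\label{3.4}
D(\xi,\eta)=\sum_{p,q}D_{pq}v_p(\xi)v_q(\eta)
=\frac{\pi^2\,\{\xi,\eta\}}{4\,(N-2)!}\sum_{m_1+m_2+m_3=n-2}\ \prod_{i=1}^3\frac{(\xi_i\eta_i)^{m_i}}{m_i!\,(m_i+\nu_i)!}.
\end{equation}

\begin{lemma}\label{inv}
The leading $n\times n$ block of $\Omega^{-1}$ is $-D$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{pdf} in dimension $d-2\delta$, with $\varphi(f)=f(\xi)f(\eta)$. The measures $\omega$ and $\omega_c$ are unchanged, and $f_0$ again appears as $|f_0|^n$. After multiplication by $\{\xi,\eta\}$, the integrand is that of \eqref{3.1} with the two extra points $\xi$ and $\eta$. The argument leading to \eqref{3.3} therefore gives
\begin{equation}\label{3.5}
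K\big[v(\xi)\wedge v(\eta)\wedge\mu^\epsilon\wedge\exp(\alpha+\beta)\big]
=\frac{c_d}{c_{d-2\delta}\,c_\delta^2}\,\{\xi,\eta\}\,\E_{d-2\delta}f(\xi)f(\eta).
\end{equation}
Since $\vol O(m)/\vol O(m-2)=2(2\pi)^{m-1}/(m-2)!$, we have
\[
\frac{c_d}{c_{d-2\delta}}=\frac{64}{(N-2)!\,(N-4)!\prod_i(d_i-2)!}.
\]
By Lemma \ref{cov}, the right side of \eqref{3.5} is $D(\xi,\eta)$. On the left, the coefficient of $v_p(\xi)v_q(\eta)$ is $\partial\log\Pf\Omega/\partial\Omega_{pq}=(\Omega^{-1})_{qp}$.
\end{proof}

\subsection{Determinant formula}
Squaring \eqref{3.3} and using Lemma \ref{inv} gives our main result.

\begin{theorem}\label{main}
Let $E_1,\dots,E_4$ be independent uniformly distributed subspaces of $\R^N$ with $\sum_id_i=2N$, and suppose that $n=\min_i\min(d_i,N-d_i)\ge2$. The number $R$ of real lines meeting all four satisfies
\begin{equation}\label{3.6}
\E z^R=z^\epsilon\det\big(I_n+(1-z^2)D\alpha\big)^{1/2}.
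\end{equation}
Here $\epsilon$ is the parity of $n$, the matrices $\alpha$ and $D$ are given by \eqref{3.2} and \eqref{3.4}, and the square root is the polynomial equal to $1$ at $z=1$. Together with Proposition \ref{red}, this determines the distribution of the number of real solutions of every Schubert problem on four subspaces.
\end{theorem}

In particular,
\begin{equation}\label{3.7}
\E R=\epsilon+\iint D(\xi,\eta)\sgn\{\xi,\eta\}\,d\omega(\xi)\,d\omega(\eta).
\end{equation}

\section{Four subspaces of half dimension}\label{s4}

From now on $N=2n$ and $d_i=n$, so that $W=1$ and all $\nu_i$ vanish.

\subsection{The real weight}
Write $b_i=r_i(\cos\theta_i,\sin\theta_i)$, and put
\[
\phi_1=\theta_1+\theta_2-\theta_3-\theta_4,\qquad \phi_2=\theta_1-\theta_2+\theta_3-\theta_4,\qquad \phi_3=\theta_1-\theta_2-\theta_3+\theta_4 .
\]
These angles are independent and uniform modulo $2\pi$. So the variables $u_j=(1-\cos\phi_j)/2$ are independent, with the arcsine law on $[0,1]$. The product formula for sines gives
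\begin{equation}\label{4.1}
\xi(B)=r_1r_2r_3r_4\,(u_2-u_3,\;u_3-u_1,\;u_1-u_2).
\end{equation}

We parametrise the hexagon $\max_i|\xi_i|=1$ by
\[
\xi(t)=(\cos^2t,\sin^2t,-1)\quad(0\le t\le\pi/2),\qquad \xi(t+\pi/2)=-(\xi_2,\xi_3,\xi_1)(t).
\]
The half plane $\xi_2>0$ corresponds to $0<t<3\pi/2$, with its natural order. It consists of three arcs. The shift by $\pi/2$ preserves $D$ and the law of \eqref{4.1}.

All our integrands are homogeneous of degree $n-1$. We may therefore replace $\omega$ by $\Lambda w(t)\,dt$, where
\[
\Lambda=\E(r_1r_2r_3r_4)^{n-1}=4^{n-1}\Gamma\big(\tfrac{n+1}2\big)^4,
\]
and $w$ is the density of $t$ weighted by $(\max u_j-\min u_j)^{n-1}$. The function $w$ has period $\pi/2$. On the first arc, put $x=\sin^2t$ and $y=1-x$, so that $u_3=yu_1+xu_2$. Let $\sigma_1$ and $1-\sigma_2$ be the two extreme values among the $u_j$. Then
\begin{equation}\label{4.2}
w(t)=\frac{4\sqrt{xy}}{\pi^3}\iint_{\substack{\sigma_1,\sigma_2>0\\ \sigma_1+\sigma_2<1}}\frac{(1-\sigma_1-\sigma_2)^n\,d\sigma_1d\sigma_2}{\sqrt{\sigma_1(1-\sigma_1)\sigma_2(1-\sigma_2)u(1-u)}},\qquad u=y\sigma_1+x(1-\sigma_2).
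\end{equation}

\begin{lemma}\label{wt}
Uniformly for $0<t<\pi/2$,
\[
\frac{8\sqrt{xy}}{\pi^2(n+1)}\le w(t)\le\frac4{\pi^2n},\qquad w(t)=\frac4{\pi^2n}\Big(1+O\Big(\frac1{nxy}\Big)\Big).
\]
\end{lemma}

\begin{proof}
We use the Dirichlet integral $\iint(1-\sigma_1-\sigma_2)^m(\sigma_1\sigma_2)^{-1/2}=\pi/(m+1)$. The lower bound follows from $u(1-u)\le1/4$. The upper bound follows from $u(1-u)\ge xy(1-\sigma_1)(1-\sigma_2)$ and $(1-\sigma_1)(1-\sigma_2)\ge1-\sigma_1-\sigma_2$. Finally, $u(1-u)\le(x+\sigma_1)(y+\sigma_2)$ implies
\[
\sqrt{\frac{xy}{u(1-u)}}\ge1-\frac{\sigma_1}{2x}-\frac{\sigma_2}{2y}.
\]
Each $\sigma_i$ has mean $1/(2n+4)$ under the normalised Dirichlet weight with $m=n$. With the upper bound, this gives the last estimate.
\end{proof}

\subsection{Four lines}
The case $n=2$ checks the constants above against \cite{BL}. It also gives a short form of the constant for which a different integral was found in \cite{LM}. Let $\mathsf K(x)$ and $\mathsf E(x)$ be the complete elliptic integrals with parameter $x$.

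\begin{proposition}
The mean number of real lines meeting four random lines in $\R P^3$ is
\[
\frac34\int_0^1\big(8x(1-x)-1\big)\,\mathsf K(x)^2\,\mathsf K(1-x)^2\,dx=1.7262\ldots.
\]
\end{proposition}

\begin{proof}
Let $H(x)=\E|yu_1+xu_2-u_3|$. On $(0,1)$, the function $H''/2$ is the density of $(u_3-u_1)/(u_2-u_1)$ weighted by $|u_2-u_1|$. For $\xi=(u_2-u_3,u_3-u_1,u_1-u_2)$ we have $\{\xi,\eta\}=\sum_j\eta_ju_j$. Since $\Lambda=\pi^2/4$ and the three arcs contribute equally, \eqref{3.7} gives
\[
\E R=\frac{\pi^6}{128}\cdot\frac32\int_0^1HH''\,dx .
\]
By rotational symmetry and the binomial series,
\[
\pi H=\E|1+xe^{i\phi_1}+ye^{i\phi_2}|=F_4(-\tfrac12,-\tfrac12;1,1;x^2,y^2),
\]
where $F_4$ is Appell's function. The expansion of Burchnall and Chaundy \cite{BC} reads
\[
F_4\big(a,a;1,1;p(1-q),q(1-p)\big)=\sum_{j\ge0}\frac{(2a-1)_j}{j!\,(a)_j^2}\,(pq)^jF^{(j)}(p)F^{(j)}(q),\qquad F={}_2F_1(a,a;1;\cdot\,).
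\]
For $a=-1/2$ it has three terms, and it extends by continuity to $(p,q)=(x,y)$.

Put $J=\mathsf E-y\mathsf K$, $s=xy$ and $b=x-y$. Then $J'=\mathsf K/2$, $\mathsf K'=J/(2s)$ and $F=(2/\pi)(2J+y\mathsf K)$. Let a tilde denote evaluation at $y$, and set
\[
X=\mathsf K\tilde{\mathsf K},\qquad Y=J\tilde{\mathsf K}-\mathsf K\tilde J,\qquad Z=J\tilde J .
\]
The three terms combine to give $H=8g/\pi^3$, where $g=3Z+sX+bY$. Thus $\E R=\frac34\int_0^1gg''$.

We have $X'=Y/(2s)$, $Y'=X-Z/s$ and $Z'=-Y/2$. Legendre's relation gives $Y^2+4XZ=\pi^2/4$. It follows that $g'=Y-bZ/s$, and that
\[
g'^2=\frac{\pi^2}4-(8s-1)X^2+\Big(\frac{bZ^2}s-2bXZ+2YZ+2sXY+bsX^2\Big)'.
\]
The expression in brackets vanishes at $0$ and at $1$. Also $g(0)=g(1)=\pi/2$ and $g'(1)=-g'(0)=\pi/4$. Integration by parts completes the proof.
\end{proof}

\subsection{Average number of real lines and fluctuations}
For $t,t'\in[0,3\pi/2]$, put
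\[
\mathcal D(t,t')=\Lambda^2w(t)w(t')D(\xi(t),\xi(t')),\qquad \gamma(s)=\sqrt{\frac n{2\pi}}\,e^{-ns^2/2}.
\]
Below, $c$ and $C$ denote positive absolute constants.

\begin{lemma}\label{ker}
Let $\Delta$ be the distance between $t$ and $t'$ modulo $3\pi/2$, and let $\tau$ be the distance from $t$ to $(\pi/2)\mathbb Z$. Then, for $n\ge3$,
\[
\big|\mathcal D(t,t')+\tfrac12\gamma'(t'-t)\big|\le\frac{Cn\,e^{-cn\Delta^2}}{1+n\tau^2}.
\]
\end{lemma}

\begin{proof}
Let $m=n-2$, $\xi=\xi(t)$ and $\eta=\xi(t')$. By \eqref{3.4} and Stirling's formula,
\begin{equation}\label{4.3}
\mathcal D(t,t')=\frac{\sqrt\pi\,n^{5/2}}4\,\hat w(t)\hat w(t')\,\{\xi,\eta\}\,4^{-m}Q\,\big(1+O(1/n)\big).
\end{equation}
Here $\hat w=\pi^2nw/4\le1$, and, with independent uniform angles $\phi_j$,
\[
Q=\sum_{m_1+m_2+m_3=m}\binom m{m_1,m_2,m_3}^2\prod_j(\xi_j\eta_j)^{m_j}
=\E\Big(\sum_j\sqrt{\xi_j\eta_j}\,e^{i\phi_j}\Big)^m\Big(\sum_j\sqrt{\xi_j\eta_j}\,e^{-i\phi_j}\Big)^m .
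\]
We first show that
\begin{equation}\label{4.4}
|\mathcal D(t,t')|\le Cn\,e^{-cn\Delta^2}.
\end{equation}

Suppose that the points lie on different arcs. By symmetry we may take
\[
\xi=(\cos^2t,\sin^2t,-1),\qquad \eta=(1,-\sin^2s,-\cos^2s),
\]
with $s,t\in[0,\pi/2]$ and $\Delta\le s+t$. Then $|\{\xi,\eta\}|\le s^2+t^2$. Put $U=e^{i\phi_1}\cos t+e^{i\phi_3}\cos s$ and $b=\sin t\sin s$. The product of the two sums in $Q$ has modulus
\[
|U+ibe^{i\phi_2}|\,|\bar U+ibe^{-i\phi_2}|\le|U|^2+b^2=|1+e^{i(\phi_1-\phi_3)}\cos t\cos s|^2 .
\]
Hence $4^{-m}|Q|\le Cn^{-1/2}e^{-cn(s^2+t^2)}$, and \eqref{4.4} follows.

Now suppose that both points lie on the first arc. Put
\[
(p_1,p_2,p_3)=\frac{(\cos t\cos t',\ \sin t\sin t',\ 1)}{1+\cos\Delta},
\]
so that $\sum_jp_j=1$ and $p_3\ge1/2$. Then $4^{-m}Q=\cos^{4m}(\Delta/2)\,P$, where
\[
P=\E\Big(1-4\sum_{i<j}p_ip_j\sin^2\frac{\phi_i-\phi_j}2\Big)^m .
\]
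Fix $\phi_3=0$ and take $|\phi_1|,|\phi_2|\le\pi$. The integrand is at most $\exp(-cm(p_1\phi_1^2+p_2\phi_2^2))$. The quadratic form $\sum_{i<j}p_ip_j(\phi_i-\phi_j)^2$ has determinant $p_1p_2p_3$. Rescaling $\phi_j$ by $(mp_j)^{-1/2}$ therefore gives
\begin{equation}\label{4.5}
P\le\frac C{\sqrt{(1+mp_1)(1+mp_2)}},\qquad
P=\frac{1+O\big(1/(m\min(p_1,p_2))\big)}{4\pi m\sqrt{p_1p_2p_3}} .
\end{equation}
Furthermore,
\begin{equation}\label{4.6}
\{\xi,\eta\}=\sin(t'-t)\sin(t+t'),\qquad \sin^2(t+t')=\sin^2\Delta+4\sin t\sin t'\cos t\cos t' .
\end{equation}
If $\Delta\le\pi/3$, then $p_1+p_2\ge1/3$, and so $P\sin(t+t')\le C(\Delta n^{-1/2}+n^{-1})$. Together with $\cos^{4m}(\Delta/2)\le e^{-m\Delta^2/2}$, this gives \eqref{4.4}. If $\Delta>\pi/3$, the cosine factor alone suffices.

The bound \eqref{4.4} also holds for $\gamma'(t'-t)$. After decreasing $c$, this proves the lemma when $n\tau^2\le1$ or $\Delta\ge\tau/2$.

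In the remaining case the points lie on the same arc, and $\min(p_1,p_2)\ge c\tau^2$. Insert Lemma \ref{wt}, \eqref{4.5} and \eqref{4.6} into \eqref{4.3}. This gives
\[
\mathcal D(t,t')=\frac{n^{3/2}(t'-t)}{2\sqrt{2\pi}}\cos^{4m}(\Delta/2)\Big(1+O\Big(\frac{1+n\Delta^2}{n\tau^2}\Big)\Big).
\]
Since $\cos^{4m}(\Delta/2)=e^{-n\Delta^2/2}+O(n^{-1}e^{-cn\Delta^2})$, the lemma follows.
\end{proof}

The next step uses a trace expansion, as was done for the real Ginibre ensemble in \cite{KPTTZ}. The ratio $2-\sqrt2$ of variance to mean is the one found for that ensemble in \cite{FN}.

\begin{theorem}\label{clt}
Uniformly for $z$ in a fixed complex neighbourhood of $1$,
\begin{equation}\label{4.7}
\log\E z^R=-\frac{m_n}2\Li_{3/2}(1-z^2)+O(1),\qquad m_n=3\sqrt{\pi n/8}.
\end{equation}
Consequently \eqref{1.3} holds, and $(R-m_n)/\sqrt{(2-\sqrt2)m_n}$ converges in distribution to a standard normal variable.
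\end{theorem}

\begin{proof}
The matrix $-D\alpha$ has the same traces of powers as the integral operator on $[0,3\pi/2]$ with kernel
\[
M(t,s)=\int_0^{3\pi/2}\mathcal D(t,t')\sgn(t'-s)\,dt' .
\]
If $\mathcal D$ is replaced by $-\frac12\gamma'(t'-t)$, the integral equals $\gamma(s-t)-\frac12\gamma(t)-\frac12\gamma(3\pi/2-t)$. So Lemma \ref{ker} gives
\[
|M(t,s)-\gamma(s-t)|\le\varrho(t):=\frac{C\sqrt n}{1+n\tau^2},\qquad \int\varrho\le C .
\]
Let $\Gamma$ be the operator with kernel $\gamma(s-t)$ on $[0,3\pi/2]$. In the expansion of $\Tr M^j$, a term with $i\ge1$ factors $M-\Gamma$ is at most $(\int\varrho)^i$ in modulus, because $\int\gamma\le1$. Hence $\Tr M^j=\Tr\Gamma^j+O(C^j)$.

The trace of $\Gamma^j$ is an integral over closed paths with $j$ steps which stay in the interval. For given steps, the starting points for which the path leaves the interval have measure at most the sum of the step lengths. Since $\max\gamma\cdot\int|s|\gamma(s)\,ds=O(1)$, we obtain
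\[
\Tr\Gamma^j=\frac{3\pi}2\,\gamma^{*j}(0)+O(j)=\frac{m_n}{\sqrt j}+O(j).
\]
By Theorem \ref{main},
\[
\log\E z^R=\epsilon\log z-\frac12\sum_{j\ge1}\frac{(1-z^2)^j}j\Tr M^j,
\]
and \eqref{4.7} follows. Finally,
\[
-\tfrac12\Li_{3/2}(1-e^{2s})=s+\tfrac12(2-\sqrt2)s^2+O(s^3).
\]
By Cauchy's estimates, every cumulant of $R$ is a constant multiple of $m_n$ up to $O(1)$, and the first two are as in \eqref{1.3}. This implies the central limit theorem.
\end{proof}

For solutions of large dimension, the same theorem gives log-normal fluctuations.

\begin{corollary}
Let $R_h$ be the number of real $2h$-dimensional subspaces of $\R^{2n}$ which meet each $E_i$ in dimension at least $h$. Suppose that $\kappa=h/n$ stays in a compact subset of $(0,1)$, and put $\lambda=\log(\sqrt\kappa+\sqrt{1-\kappa})$. Then
\[
\frac{\log R_h-\frac12\log\binom nh-\lambda m_n}{\lambda\sqrt{(2-\sqrt2)m_n}}
\]
converges in distribution to a standard normal variable.
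\end{corollary}

\begin{proof}
With probability tending to one, $1\le R\le2m_n$. By \eqref{2.5},
\[
R_h=\sum_{i\equiv h\ (\mathrm{mod}\ 2)}\binom Ri\binom{(n-R)/2}{(h-i)/2}.
\]
By Stirling's formula, the last binomial coefficient equals $\binom nh^{1/2}\kappa^{i/2}(1-\kappa)^{(R-i)/2}n^{O(1)}$, uniformly in $0\le i\le R$. Summing over $i$ gives $\log R_h=\frac12\log\binom nh+\lambda R+O(\log n)$. Now apply Theorem \ref{clt}.
\end{proof}

\subsection{Probability that all solutions are real}
By Proposition \ref{red}, for any $1\le h\le n-1$, all $\binom nh$ solutions are real exactly when $R=n$.

\begin{theorem}
As $n\to\infty$,
\[
\PP(R=n)=\exp\Big\{-\Big(\frac{3\zeta(3)}{\pi^2}+\log2-1+o(1)\Big)n^2\Big\}.
\]
\end{theorem}

\begin{proof}
Theorem \ref{pdf} gives
\[
\PP(R=n)=\frac{c_d\Lambda^n}{c_\delta^n\,n!}\,\mathcal I_n,\qquad
\mathcal I_n=\int_{[0,3\pi/2]^n}\prod_{i<j}|\{\xi(t_i),\xi(t_j)\}|\prod_iw(t_i)\,dt_i .
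\]
By Stirling's formula, $\log\vol O(m)=\frac{m^2}4\big(\log\frac{2\pi}m+\frac32\big)+O(m\log m)$. Up to errors $O(n\log n)$, we therefore have
\[
\log c_d=n^2(3-\log2-2\log n),\qquad n\log\Lambda=n^2(2\log n-2).
\]
So the prefactor contributes $(1-\log2)n^2$, and it remains to show that $n^{-2}\log\mathcal I_n\to-3\zeta(3)/\pi^2$.

Use the chart $(1-x,x,-1)$ with $x\in\R$, and put $V(x)=\log\max(1,|x|,|1-x|)$. For the corresponding points of the hexagon,
\[
\log|\{\xi,\xi'\}|=\log|x-x'|-V(x)-V(x').
\]
Consider the function
\[
\rho(x)=-\frac1{\pi^2}\Big(\frac{\log|1-x|}x+\frac{\log|x|}{1-x}\Big).
\]
It is known as the density of the cross-ratio of four uniform points on a circle \cite{Ma}, although we do not need this fact. The measure $\rho(x)\,dx$ is positive on $(0,1)$ and invariant under $x\mapsto1-x$ and $x\mapsto1/x$, so it is positive on $\R$.

In the upper half plane, with principal logarithms, put
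\[
G(z)=\frac i\pi\Big(\frac{\log(1-z)}z+\frac{\log z}{1-z}\Big).
\]
This function is holomorphic, behaves as $1/z$ at infinity, and has only logarithmic singularities at $0$ and $1$. Its boundary values are $V'(x)-i\pi\rho(x)$. Hence $G$ is the Cauchy transform of $\rho$, and $\rho$ has mass one. Integrating, and comparing the two sides as $x\to\infty$, we get $\int\log|x-x'|\rho(x')\,dx'=V(x)$. It follows that $\int\log|\{\xi,\xi'\}|\,\rho(x')\,dx'$ does not depend on $\xi$, and equals
\[
\mathcal E=-\int V\rho\,dx=2\int_0^1\rho(x)\log x\,dx=-\frac2{\pi^2}\big(\zeta(3)+2\zeta(3)\big)=-\frac{6\zeta(3)}{\pi^2}.
\]

In polar coordinates, $\log|\{\xi,\xi'\}|$ is the logarithmic kernel on a circle with a continuous external field. A probability measure of finite energy whose weighted potential is constant on the whole circle is the equilibrium measure. Moreover, the weighted transfinite diameter equals the weighted capacity. For these two facts see \cite[Chs.~I, III]{ST}. They show that the maximum of $\prod_{i<j}|\{\xi(t_i),\xi(t_j)\}|$ is $\exp(\mathcal En^2/2+o(n^2))$. As $w\le1$, this bounds $\mathcal I_n$ from above.

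For the lower bound, let $\tilde\rho(t)$ be the density of $\rho\,dx$ in the variable $t$. It is bounded. Jensen's inequality and the lower bound in Lemma \ref{wt} give
\[
\log\mathcal I_n\ge\binom n2\mathcal E+n\int\tilde\rho\log\frac w{\tilde\rho}\,dt\ge\frac{n^2}2\,\mathcal E-O(n\log n).\qedhere
\]
\end{proof}

\end{document}
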